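# The nonlocal Chafee–Infante attractor: a semiconjugacy for arbitrary diffusion, generic structural stability, and a saddle connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreira and Valero showed that the attractor of $u_t=a(\|u_x\|^2)u_{xx}+\lambda f(u)$ is semiconjugate, after a time change, to the Chafee–Infante attractor. They left transversality and structural stability open. We construct a time-preserving semiconjugacy without their monotonicity, oddness, concavity and nonresonance hypotheses. For every analytic Chafee–Infante nonlinearity and every $\lambda$, we prove that the equation is Morse–Smale for an open dense set of coefficients $a$, also within the nondecreasing class. Finally, for $f(u)=u-u^3$ and a suitable nonmonotone $a$, all equilibria are hyperbolic and transversality fails.

## 1. Introduction

Let $\lambda>0$ and let $\|\cdot\|$ be the norm of $H=L^2(0,\pi)$. We study
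$$u_t=a(\|u_x\|^2)u_{xx}+\lambda f(u),\qquad u(t,0)=u(t,\pi)=0, \tag{1}$$
in $H^1_0(0,\pi)$. We always assume

**(H)** $a\in C^1([0,\infty))$, $\inf a>0$, $f\in C^2(\mathbb R)$, $f(0)=0$, $f'(0)=1$, and $\limsup_{|s|\to\infty}f(s)/s\le0$.

Some statements also use

**(C)** $sf''(s)<0$ for $s\ne0$.

Equation (1) defines a flow $S_t$ on its global attractor $\mathcal A$. Put $r(u)=\|u_x\|^2$ and $\mu=\lambda/a$. A time change along each orbit turns (1) into
$$u_t=u_{xx}+\mu(r(u))f(u). \tag{2}$$
We call (1) *Morse–Smale* if all equilibria of (2) are hyperbolic and their stable and unstable manifolds meet transversally.

Let $O_j^\pm$ consist of the $w\in C^1[0,\pi]$ that vanish at $0$, at $\pi$ and at exactly $j-1$ interior points, have only simple zeros, and satisfy $\pm w'(0)>0$. Every nonzero equilibrium lies in one of these sets.

Mischaikow's model [15] of the Chafee–Infante attractor is the flow $\Gamma_t$ on the closed unit ball $D^N\subset\mathbb R^N$ given in polar coordinates by
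$$\dot\theta=Q\theta-\langle Q\theta,\theta\rangle\theta,\qquad \dot\varrho=\varrho(1-\varrho),\qquad Q=\operatorname{diag}(1,\tfrac12,\dots,\tfrac1N).$$
Its equilibria are $0,\pm e_1,\dots,\pm e_N$.

### Previous results

For constant $a$, Henry [12] and Angenent [1] proved that hyperbolicity of the equilibria implies transversality.

The best description of the nonlocal attractor known to me is due to Moreira and Valero [16]. They assume (C), $f$ odd, $a$ nondecreasing, bounded and Lipschitz, and $a(0)N^2<\lambda<a(0)(N+1)^2$. They obtain a semiconjugacy from a time reparametrization of $S_t$ onto $\Gamma_t$. They single out transversality, and hence structural stability, as unresolved, since the linearization of (2) is nonlocal and Henry's argument does not apply.

The equilibria were studied in [6, 7]. Under (C), Arrieta, Carvalho, Moreira and Valero [3] determined the equilibria, their hyperbolicity and their Morse indices for nonmonotone $a$ and non-odd $f$. For the connections they give an expected picture.

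### New results

**Theorem A.** Assume only (H), and let $a(0)N^2<\lambda\le a(0)(N+1)^2$ with $N\ge1$. There is a continuous surjection $g:\mathcal A\to D^N$ such that
$$g\circ S_t=\Gamma_t\circ g\qquad(t\in\mathbb R).$$
It maps the equilibria in $O_j^\pm$, $j\le N$, to $\pm e_j$, and all other equilibria to $0$. Moreover:

1. For $j<k\le N$ and any signs $\sigma,\sigma'$, some orbit has its $\alpha$-limit set in $O_k^{\sigma}$ and its $\omega$-limit set in $O_j^{\sigma'}$. For each $j\le N$ and each sign, some orbit in $W^u(0)$ has its $\omega$-limit set in $O_j^\pm$.
2. If (C) holds and $a$ is nondecreasing, each of $g^{-1}(0)$ and $g^{-1}(\pm e_j)$ is a single equilibrium, and the connection graph is exactly that of $\Gamma_t$.

For the next result, give the set of coefficients satisfying (H) the topology of uniform convergence of $a$ and $a'$.

**Theorem B.** Fix $\lambda>0$ and a real analytic $f$ satisfying (H) and (C). The set of $a$ for which (1) is Morse–Smale is open and dense, both among all coefficients and among the nondecreasing ones. For these $a$, the flow on $\mathcal A$ is structurally stable. Density is achieved by compactly supported perturbations of $a$.

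If $f$ is only $C^2$, the same holds after an arbitrarily $C^2_{\rm loc}$-small change of $f$ that preserves (H), (C) and, if present, oddness.

**Theorem C.** Let $f(u)=u-u^3$ and $\lambda>0$. There is a smooth positive $a$, constant for large arguments, such that (1) has exactly eleven equilibria, all hyperbolic, and a heteroclinic orbit between two equilibria of Morse index one. In particular, (1) is not Morse–Smale.

Theorem A contains the main theorem of [16], and Theorem B answers its transversality question generically. Theorem C shows that the Henry–Angenent theorem fails for (1). The coefficient in Theorem C is not monotone. I do not decide whether *every* nondecreasing $a$ with hyperbolic equilibria is Morse–Smale, or whether the semiconjugacy can then be replaced by a conjugacy.

The map $g$ is a two-sided version of the $y$-map of Brunovský and Fiedler [4]. Theorem B starts from the approach of Brunovský and Poláčik [5]. The difficulty is that $r(u(t))$ can take the same value several times, so the contributions to a Melnikov integral can cancel. We overcome this by iterating the Sard–Smale theorem with rapidly oscillating perturbations, in the spirit of Henry [13].

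## 2. Standard facts

Write $A=-\partial_x^2$, with domain $Z=H^2\cap H_0^1$.

**The attractor** (see [11, 16]). If $\mu\le\bar\mu$, then $\mu f(s)\operatorname{sign}s\le |s|/2+C$. Comparison and variation of constants give a global attractor, compact in $C^1$, on which $r<R$ for some $R=R(f,\bar\mu)\ge1$. The functional
$$\tfrac12\int_0^{r(u)}a(s)\,ds-\lambda\int_0^\pi\!\!\int_0^{u(x)}f(s)\,ds\,dx$$
is a strict Lyapunov function, so limit sets consist of equilibria. Backward uniqueness holds for (2) and its linearization. The proof in [16, §2] uses neither monotonicity nor oddness.

**Zero number.** Let $z(w)$ be the number of sign changes of $w$. Let $w\not\equiv0$ solve $w_t=d(t)w_{xx}+c(t,x)w$ with Dirichlet conditions, where $d>0$ is continuous and $c$ is bounded.

**(Z1)** [2] After the initial time, $z(w(t))$ is finite and nonincreasing. It drops strictly across each time at which $w(t)$ has a multiple zero in $[0,\pi]$. Thus $w(t)\in\bigcup O_j^\pm$ except at discrete times, and $w$ never visits both $O_j^+$ and $O_j^-$.

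**(Z2)** [1, 12] Let $d=1$, and let $i(c)$ be the number of positive Dirichlet eigenvalues of $\partial_x^2+c$.

- If $c(t)\to c_+$ uniformly and $w(t)\to0$ as $t\to+\infty$, then $z(w(t))\ge i(c_+)$.
- If $c(t)\to c_-$ uniformly and $w(t)\to0$ as $t\to-\infty$, and $\partial_x^2+c_-$ is invertible, then $z(w(t))<i(c_-)$.

**(E) Local equilibria** [8, 6, 3]. Under (C), the equation $\phi''+\nu f(\phi)=0$ has a solution in $O_j^\pm$ exactly when $\nu>j^2$. This solution $\phi_{j,\nu}^\pm$ is unique. The operator $\partial_x^2+\nu f'(\phi_{j,\nu}^\pm)$ is invertible and has $j-1$ positive eigenvalues. The function $r_j^\pm(\nu)=r(\phi_{j,\nu}^\pm)$ is continuous and increasing, and tends to $0$ as $\nu\downarrow j^2$.

**(MS) Stability** [10, 17]. Consider $C^1$ gradient semiflows depending continuously, in the $C^1$ sense, on a parameter. Suppose their compact attractors are upper semicontinuous, and the time-$t$ maps and their derivatives are injective there. Then the Morse–Smale property is open, and it implies that the flows on nearby attractors are topologically equivalent. The uniform bounds and backward uniqueness above give these hypotheses for (2).

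## 3. Proof of Theorem A

### 3.1. Another form of the model

Let $\Diamond=\{y\in\mathbb R^N:|y|_1\le1\}$, $s_n=|y_1|+\dots+|y_n|$ and $s_0=0$. Let $\Phi_t$ be the flow on $\Diamond$ of $\dot y_n=y_n(1-s_n-s_{n-1})$. It preserves the signs of the coordinates, and $\dot s_n=s_n(1-s_n)$.

**Lemma 1.** The flows $\Gamma_t$ and $\Phi_t$ are conjugate by a homeomorphism fixing $0$ and each $\pm e_j$.

*Proof.* Let $\mathbb P$ be the compact space of rays through nonzero $x=(x',x_{N+1})\in\mathbb R^N\times[0,\infty)$. Give it the flow $x_n\mapsto e^{q_nt}x_n$, where $q_n=1/n$ for $n\le N$ and $q_{N+1}=0$.

Define $b\in[0,\infty]$ by $|b^{-Q}x'|=x_{N+1}$, with $b=0$ if $x'=0$ and $b=\infty$ if $x_{N+1}=0$. The flow multiplies $b$ by $e^t$. Hence $x\mapsto\frac b{1+b}\frac{x'}{|x'|}$ is a continuous equivariant bijection $\mathbb P\to D^N$.

Next let $k$ be the last index with $x_k\neq0$. For $n<k$ define $b_n\ge0$ by
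$$|x_n|=\sum_{i>n}b_n^{\,q_n-q_i}|x_i|, \tag{3}$$
and put $b_n=\infty$ for $k\le n\le N$. Set
$$s_n=\frac{b_1+\dots+b_n}{1+b_1+\dots+b_n},\qquad y_n=\operatorname{sign}(x_n)(s_n-s_{n-1}).$$
At the given point, the $b_n$ with $n\le k$ are continuous into $[0,\infty]$. So all $s_n$ are continuous. Since $s_n=s_{n-1}$ exactly when $x_n=0$, the map $x\mapsto y$ is continuous.

It is a bijection onto $\Diamond$. Indeed, $k$ is the first index with $s_k=1$, or $N+1$ if there is none, and (3) then recovers the ray by descending induction. It is equivariant because the flow multiplies each $b_n$ by $e^t$. ∎

We now construct $g$ with values in $\Diamond$.

### 3.2. Construction of $g$

Put $\chi_j=1_{O_j^+}-1_{O_j^-}$ and $\chi=(\chi_1,\dots,\chi_N)$. Every solution of (1) solves a linear equation with $d=a(r(u))$ and $c=\lambda f(u)/u$, so (Z1) applies to it. The set
$$K=\{u\in\mathcal A:\chi(S_tu)=0\text{ for all }t\}$$
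is compact and invariant, and contains $0$.

We claim that $K$ is a repeller. The set $\mathcal E$ of equilibria outside $K$ consists of the nonzero equilibria with $z<N$. A small nonzero equilibrium solves $\phi''+c\phi=0$ with $c>N^2$, so it has $z\ge N$ by Sturm comparison. Hence $\mathcal E$ is compact.

If $u\notin K$, then (Z2), applied to (2), shows that $\omega(u)\ne\{0\}$. Therefore $\omega(u)$ meets $\mathcal E$. Take a compact neighbourhood of $K$ disjoint from $\mathcal E$. Every point of it outside $K$ leaves it in forward time, so $K$ is a repeller [9, §II.5].

By the same reference there is a continuous $V:\mathcal A\to[0,1]$ that equals $1$ exactly on $K$, equals $0$ exactly on the dual attractor, and strictly decreases along all other orbits. Then
$$T(u)=\sup\{t:V(S_tu)>\tfrac12\}\in[-\infty,\infty]$$
is continuous and satisfies $T(S_tu)=T(u)-t$. It equals $+\infty$ exactly on $K$, and it equals $-\infty$ on $\mathcal E$. Define
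$$g(u)=\int_{T(u)}^\infty\kappa(t)\,\chi(S_tu)\,dt,\qquad \kappa(t)=\frac{e^t}{(1+e^t)^2}.$$

If $u\ne0$, then $\chi$ is locally constant at $S_tu$ for almost every $t$. So $g$ is continuous at $u$ by dominated convergence. It is continuous at $0$ because $T(0)=+\infty$.

For $u\neq0$ let $\tau_n(u)=\max\{T(u),\inf\{t:z(S_tu)<n\}\}$. By (Z1),
$$s_n(g(S_tu))=\frac1{1+e^{\tau_n(u)-t}},$$
and the signs of the coordinates of $g(S_tu)$ do not change. Thus $g\circ S_t=\Phi_t\circ g$. The values at equilibria follow from the definition.

### 3.3. Surjectivity

Let $E_N=\operatorname{span}(\sin x,\dots,\sin Nx)$. The strong unstable manifold of $0$ for (2) provides points $u_p=p+h(p)\in W^u(0)$ for small $p\in E_N$. Here $h$ is continuous and $h(p)=o(\|p\|)$ in $H_0^1$.

Let $d_p,c_p$ be the coefficients of the linear equation solved by $S_tu_p$. For $\|p\|=\varepsilon$ and $\sigma\in[0,1]$, let $w^{\sigma,p}$ solve
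$$w_t=[(1-\sigma)a(0)+\sigma d_p]\,w_{xx}+[(1-\sigma)\lambda+\sigma c_p]\,w,\qquad w(0)=p+\sigma h(p).$$

For small $\varepsilon$ we have $z(w^{\sigma,p}(1))<N$ for all $\sigma$ and $p$. To see this, take any sequence with $\varepsilon\to0$. Along a subsequence, $w^{\sigma,p}(t)/\varepsilon$ converges in $C^1$, for $0<t\le1$, to a nonzero solution of $w_t=a(0)w_{xx}+\lambda w$ lying in $E_N$. This limit has at most $N-1$ interior zeros, and all its zeros are simple at some $t<1$. Now apply (Z1).

In particular $u_p\notin K$. After decreasing $\varepsilon$, we have $1\le T(u_p)<\infty$. Put
$$Y_\sigma(p)=\int_0^\infty\kappa(t)\,\chi\big(w^{\sigma,p}(t+1-\sigma+\sigma T(u_p))\big)\,dt.$$
By (Z1) and dominated convergence, this is a homotopy of maps from the sphere $\{\|p\|=\varepsilon\}$ to the sphere $\{|y|_1=\frac12\}$. The map $Y_0$ is odd, so by Borsuk's theorem $Y_1$ is onto. (For $N=1$ this is immediate.)

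But $Y_1(p)=g(S_{T(u_p)}u_p)$. By equivariance, $g(W^u(0))$ contains the interior of $\Diamond$. By compactness, $g(\mathcal A)=\Diamond$.

Statement 1 follows by taking preimages of points on heteroclinic orbits of the model, since limit sets consist of equilibria.

For statement 2, the equilibria in $O_j^\pm$ correspond to the solutions of $\nu\,a(r_j^\pm(\nu))=\lambda$. By (E) there is exactly one if $j\le N$, and none otherwise. Each fibre in question is thus a compact invariant set containing one equilibrium. By the Lyapunov function it contains nothing else. The connection graphs then agree by equivariance and surjectivity. ∎

## 4. Proof of Theorem B

By (MS), only density needs proof. Until §4.4, $f$ is analytic.

### 4.1. Sard–Smale without surjectivity

**Lemma 2.** Let $X,Y,B$ be separable Banach spaces, and let $\Psi$ be a $C^\infty$ map from an open subset of $X\times B$ to $Y$. For a residual set of $b\in B$,
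$$\operatorname{ran}D_b\Psi(x,b)\subset\operatorname{ran}D_x\Psi(x,b)$$
at every zero $(x,b)$ where $D_x\Psi$ is Fredholm.

*Proof.* At such a zero, $\operatorname{ran}D\Psi$ is closed and has finite codimension. Let $\Sigma_c$ be the set of these zeros where the codimension is $c$. Fix $\zeta\in\Sigma_c$ and a bounded projection $\Pi$ onto $\operatorname{ran}D\Psi(\zeta)$. Near $\zeta$, the map $\Pi\Psi$ is a submersion into $\Pi Y$. Its zero set $\mathcal M$ is a manifold, and the projection $\mathcal M\to B$ is a smooth Fredholm map.

For $\zeta'\in\Sigma_c$ near $\zeta$, we have $\operatorname{ran}D\Psi(\zeta')+\ker\Pi=Y$. The sum is direct because $\dim\ker\Pi=c$. Hence $T_{\zeta'}\mathcal M=\ker D\Psi(\zeta')$. So the inclusion holds at $\zeta'$ whenever its parameter is a regular value of $\mathcal M\to B$.

Regular values are residual [18], and countably many such neighbourhoods cover each $\Sigma_c$. ∎

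### 4.2. The generic set

Fix $R\ge1$. Let $B$ be the Banach space of real power series $\sum\beta_n\rho^n$ with $\sum|\beta_n|(2R)^n<\infty$. We regard $\mu\in B$ as the parameter and restrict all maps to $r(u)<R$.

The map $G(u,\mu)=\mu(r(u))f(u)$ is analytic, both from $H_0^1$ to itself and from $Z$ to itself. For $u\in Z$, its derivative $M=D_uG$ and the $L^2$-adjoint of $M$ are
$$Mv=\mu f'(u)v+2\mu'\langle Au,v\rangle f(u),\qquad M^*\psi=\mu f'(u)\psi+2\mu'\langle f(u),\psi\rangle Au.$$
Along a solution, put $\mathcal D=\partial_t+A-M$ and $\mathcal D^*=-\partial_t+A-M^*$.

We use the following standard criterion ([5], [14, Appendix B]). A heteroclinic orbit between hyperbolic equilibria is transversal if and only if $\mathcal D^*\psi=0$ has no nonzero solution bounded on $\mathbb R$. Bounded solutions decay exponentially at both ends.

Let $\mathcal X=C([-\infty,\infty],Z)$ and $\mathcal Y=C([-\infty,\infty],H)$. Put
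$$\mathcal Kh(t)=\int_{-\infty}^te^{-A(t-s)}h(s)\,ds,\qquad \mathcal K^*h(t)=\int_t^\infty e^{-A(s-t)}h(s)\,ds,$$
and define the smooth maps
$$\mathcal F(u,\mu)=u-\mathcal KG(u,\mu)\in\mathcal X,\qquad \mathcal F^*(u,\psi,\mu)=\psi-\mathcal K^*M^*\psi\in\mathcal Y.$$
Heteroclinic solutions belong to $\mathcal X$ and are zeros of $\mathcal F$.

If both limits are hyperbolic, then $D_u\mathcal F=I-\mathcal KM$ is Fredholm. Indeed, $I-\mathcal KM(\pm\infty)$ are invertible by hyperbolicity. By smoothing and Arzelà–Ascoli, $\mathcal Km$ is compact for every continuous operator-valued $m$ with $m(\pm\infty)=0$. Take smooth cutoffs with $\zeta_-+\zeta_+=1$ and $\zeta_\pm=1$ near $\pm\infty$. The commutators $[\zeta_\pm,\mathcal K]=\mathcal K\zeta_\pm'\mathcal K$ are compact. Hence $\sum_\pm\zeta_\pm(I-\mathcal KM(\pm\infty))^{-1}$ is an inverse modulo compact operators.

The same argument applies to $D_\psi\mathcal F^*$. So the triangular operator
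$$\mathcal L=D_{(u,\psi)}(\mathcal F,\mathcal F^*)$$
is Fredholm on $\mathcal X\times\mathcal Y$.

Next define
$$\gamma(u)=\langle Au,f(u)\rangle,\qquad p(u,\mu)=\frac{\gamma(u)}{\mu(r(u))\gamma(u)-\|Au\|^2}.$$
Along a solution of (2), $\dot r=2(\mu\gamma-\|Au\|^2)$. So wherever $\dot r\ne0$,
$$p=\frac{2\gamma}{\dot r},\qquad \mu p-1=\frac{2\|Au\|^2}{\dot r}. \tag{4}$$

Fix a countable family $\mathcal T$ of test functions that contains a uniformly dense subset of $C_c^\infty(\operatorname{int}J)$ for every interval $J\subset(0,R)$ with rational endpoints. For $\vartheta\in\mathcal T$ and integers $k\ge0$, $n\ge1$, put
$$I_\vartheta^{k,n}(u,\psi,\mu)=\int_{-n}^n\vartheta(r(u))\,p(u,\mu)^k\,\langle f(u),\psi\rangle\,dt.$$
This is smooth on the open set where the denominator of $p$ is nonzero whenever $|t|\le n$ and $r(u(t))\in\operatorname{supp}\vartheta$.

Call $\mu\in B$ *generic* if the following two conditions hold.

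**(G1)** $\mu(0)\notin\{1,4,9,\dots\}$, and $\mu(\rho)\ne\nu$ whenever $\rho=r_j^\sigma(\nu)=r_k^{\sigma'}(\nu)<R$ with $j<k$.

**(G2)** The conclusion of Lemma 2 holds at $\mu$ for the stationary map $(\phi,\mu)\mapsto-A\phi+G(\phi,\mu)$, for $\mathcal F$, and for all the maps
$$(\mathcal F,\mathcal F^*,I_{\vartheta_1}^{k,n},\dots,I_{\vartheta_l}^{k,n}),\qquad\vartheta_1,\dots,\vartheta_l\in\mathcal T. \tag{5}$$

By (E) and the implicit function theorem, $r_k^{\sigma'}-r_j^\sigma$ is analytic on $(k^2,\infty)$ and is nonzero near $k^2$. So (G1) removes only countably many hyperplanes. There are countably many maps in (G2). Hence generic parameters are residual in $B$.

### 4.3. Transversality

**Proposition 3.** Let $\mu$ be generic and positive on $[0,R]$. Then every equilibrium of (2) with $r<R$ is hyperbolic, and every heteroclinic orbit with $\sup r<R$ is transversal.

*Proof.* At an equilibrium $\phi$ we have $A\phi=\mu f(\phi)$, so $L=-A+M$ is self-adjoint. By (G2), $f(\phi)\in\operatorname{ran}L$. Any $v\in\ker L$ is therefore orthogonal to $f(\phi)$, and so solves $v''+\mu f'(\phi)v=0$. By (E) and (G1), $v=0$.

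Now let $u$ be a heteroclinic solution from $\phi_-$ to $\phi_+$. Suppose that $\psi\ne0$ is a bounded solution of $\mathcal D^*\psi=0$. Write
$$r(t)=r(u(t)),\qquad y(t)=\langle f(u(t)),\psi(t)\rangle.$$
We shall prove that $y\equiv0$ and then obtain a contradiction.

By [11, §3.4], $u$ is analytic in $t$ with values in $H_0^1$. Using $Au=G-u_t$ twice, we see that $u$ and $Au$ are analytic with values in $Z$. Hence $M^*$, $\psi$ and $y$ are analytic in $t$.

**Step 1: the first moment identity.** The function $r(t)$ is not constant. Otherwise $\phi_\pm$ would be distinct nonzero equilibria of one local equation, with the same value of $r$. By (Z1) and (E) they would have different zero numbers, contradicting (G1).

So we can choose a nondegenerate compact interval $J\subset r(\mathbb R)$, with rational endpoints, that contains no critical value of $r$ and neither of $r(\pm\infty)$. Over $J$, the function $r$ has finitely many analytic inverse branches $t_1<\dots<t_m$. Define
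$$W_k(\rho)=\sum_{i=1}^m\frac{p^ky}{|\dot r|}\Big|_{t=t_i(\rho)},\qquad\rho\in J.$$
Fix $n$ with $r^{-1}(J)\subset(-n,n)$. Then $I_\vartheta^{k,n}=\int_J\vartheta W_k\,d\rho$ for $\vartheta$ supported in $J$.

By (G2) for $\mathcal F$, the equation $\mathcal Dv=\beta(r)f(u)$ has a bounded solution for each $\beta\in B$. Pairing with $\psi$ gives $\int_{\mathbb R}\beta(r)y\,dt=0$. Since $y\in L^1$, this extends to all continuous $\beta$. Hence $W_0=0$.

**Step 2: $W_k=0$ implies $W_{k+1}=0$.** If $W_k=0$, then $(u,\psi,\mu)$ is a zero of every map (5) whose test functions are supported in $J$. The $(u,\psi)$-derivative of such a map is Fredholm, so it has closed range. The $\mu$-derivative in the direction $\beta$ depends continuously on $\beta\in C^1[0,R]$, where polynomials are dense. So the inclusion in (G2) also holds for directions $\beta\in C_c^\infty(\operatorname{int}J)$.

For each such $\beta$ we obtain $(v,\eta)\in\mathcal X\times\mathcal Y$ satisfying, in the mild sense,
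$$\mathcal Dv=\beta(r)f(u),\qquad \mathcal D^*\eta=\beta(r)f'(u)\psi+2\beta'(r)\,y\,Au+\Lambda v, \tag{6}$$
and satisfying, for any prescribed finite set of $\vartheta\in\mathcal T$ supported in $J$,
$$\int\Big\{2\vartheta'(r)\langle Au,v\rangle p^ky+\vartheta(r)\big[-k\beta(r)p^{k+1}y+p^k\langle f(u),\eta\rangle+\ell_tv\big]\Big\}dt=0. \tag{7}$$
Here $\Lambda=D_u(M^*\psi)$, and we used $D_\mu p\,[\beta]=-\beta(r)p^2$. The symbol $\ell_t$ denotes a functional in $Z^*$ that is continuous in $t\in r^{-1}(J)$ and independent of $\beta$ and $\vartheta$. It may change from line to line.

The solutions of (6) form a finite-dimensional affine space. A decreasing sequence of nonempty affine subspaces of it stabilizes. So one pair $(v,\eta)$ satisfies (7) for all these $\vartheta$ at once.

We now remove the derivatives of $\vartheta$ and $\beta$. By (6),
$$\frac d{dt}\,2\langle Au,v\rangle=2\gamma\beta(r)+\ell_tv.$$
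Write $\vartheta'(r)=\dot r^{-1}\frac d{dt}\vartheta(r)$ and integrate by parts. By (4), the first term of (7) becomes
$$\int\vartheta(r)\big[-\beta(r)p^{k+1}y+\ell_tv\big]dt.$$

On $r^{-1}(J)$ put $\xi=2yAu/\dot r$, and let $\tilde\eta=\eta+\beta(r)\xi$. Then
$$\langle f(u),\xi\rangle=py,\qquad \mathcal D^*(\beta(r)\xi)=-2\beta'(r)\,y\,Au+\beta(r)\mathcal D^*\xi.$$
So (6) becomes
$$\mathcal L(v,\tilde\eta)=\Big(\mathcal K\big[\beta(r)f(u)\big],\ \mathcal K^*\big[\beta(r)(f'(u)\psi+\mathcal D^*\xi)\big]\Big), \tag{8}$$
and (7) becomes
$$\int\vartheta(r)\big[-(k+2)\beta(r)p^{k+1}y+p^k\langle f(u),\tilde\eta\rangle+\ell_tv\big]dt=0.$$
Change variables to $\rho=r(t)$ and use the density of the test functions. This gives
$$(k+2)\,\beta\,W_{k+1}=\Theta(v,\tilde\eta)\quad\text{on }J, \tag{9}$$
where $\Theta:\mathcal X\times\mathcal Y\to C(J)$ is a bounded linear operator independent of $\beta$.

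Take $\beta_q(\rho)=\beta_0(\rho)\cos q\rho$ with $\beta_0\in C_c^\infty(\operatorname{int}J)$, and let $q\to\infty$ through the integers. The right side of (8) tends to zero at each $t$, by the Riemann–Lebesgue lemma. It stays in a compact set, by the compactness noted in §4.2. So it tends to zero in norm.

Since $\mathcal L$ is Fredholm, the distance from $(v_q,\tilde\eta_q)$ to $\ker\mathcal L$ tends to zero. By (9), the bounded sequence $\beta_0W_{k+1}\cos q\rho$ approaches the finite-dimensional space $\Theta(\ker\mathcal L)$. It is therefore relatively compact in $C(J)$, which forces $\beta_0W_{k+1}=0$. As $\beta_0$ is arbitrary, $W_{k+1}=0$.

**Step 3: $p$ separates the branches.** Suppose $p\circ t_i\equiv p\circ t_l$ on $J$ for some $i<l$. The function $s(t)=\int_0^t2\|Au\|^2$ is an analytic diffeomorphism of $\mathbb R$ onto an open interval $I$. This interval is unbounded, because at least one of $\phi_\pm$ is nonzero. By (4),
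$$\frac d{d\rho}s(t_i(\rho))=\mu(\rho)\,p(t_i(\rho))-1.$$
Hence $s\circ t_l-s\circ t_i$ is a constant $c>0$.

The analytic function $\hat r=r\circ s^{-1}$ then satisfies $\hat r(\sigma+c)=\hat r(\sigma)$ on an interval, and so on all of $I\cap(I-c)$. It has a limit at an infinite end of $I$, so it is constant. This contradicts Step 1.

By analyticity, the numbers $p(t_1(\rho)),\dots,p(t_m(\rho))$ are therefore distinct for all but finitely many $\rho\in J$. For these $\rho$, the equations $W_0=\dots=W_{m-1}=0$ form an invertible Vandermonde system. So $y(t_i(\rho))=0$ for every $i$. Since $y$ is analytic, $y\equiv0$.

**Step 4: the contradiction.** The nonlocal term in the adjoint equation has now vanished. Thus $w(t)=\psi(-t)$ solves a local parabolic equation and tends to zero at both ends. Let $i_\pm$ be the number of positive eigenvalues of the invertible operator $\partial_x^2+\mu(r(\phi_\pm))f'(\phi_\pm)$. By (Z2),
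$$i_-\le z(w(t))<i_+.$$

On the other hand, $i_+\le z(u(t))\le i_-$. At a nonzero limit this follows from (Z1), because $i_\pm=z(\phi_\pm)$ by (E). At a zero limit it follows from (Z2). The two inequalities contradict each other. ∎

### 4.4. Density

Given $a$, put $\bar\mu=2\lambda/\inf a$ and $R=R(f,\bar\mu)$. If $a$ is nondecreasing, first replace it by $a(\rho)-\varepsilon(R+1-\rho)_+^2$. Then $a'>0$ on $[0,R+\frac12]$.

Approximate $\lambda/a$ in $C^1[0,R+\frac12]$ by a polynomial, and then by a generic $\mu\in B$. Set $\tilde a=a+\zeta\,(\lambda/\mu-a)$, where $\zeta$ is a fixed cutoff equal to $1$ on $[0,R]$ and supported in $[0,R+\frac12]$. For a good enough approximation, $\lambda/\tilde a\le\bar\mu$, and $\tilde a$ is nondecreasing if $a$ is. The attractor for $\tilde a$ lies in $\{r<R\}$, so Proposition 3 shows that it is Morse–Smale.

Finally, let $f$ be only $C^2$. Since $f''(0)=0$, we have $f''(s)s^2/(s^2+\varepsilon)\to f''(s)$ locally uniformly as $\varepsilon\to0$. On a given compact interval, approximate the nonnegative function $-sf''(s)/(s^2+\varepsilon)$ by a polynomial $P$ that is positive on $\mathbb R$, and even if $f$ is odd. Define $\tilde f$ by $\tilde f''=-sP$, $\tilde f(0)=0$ and $\tilde f'(0)=1$. This is the required analytic approximation. ∎

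## 5. Proof of Theorem C

Let $f(u)=u-u^3$. Write $r_j=r_j^\pm$, and let $\nu_j:[0,\infty)\to[j^2,\infty)$ be its inverse. The equilibria of (2) in $O_j^\pm$ correspond to the positive zeros of $\mu-\nu_j$. By [3], such an equilibrium is hyperbolic exactly when the zero is simple. Its index is $j-1$ if $\mu'<\nu_j'$ there, and $j$ if $\mu'>\nu_j'$.

Put $\rho_1=r_1(8)$ and $\rho_2=r_2(8)$.

**Lemma 4.** We have $\rho_1<\rho_2$. The function $\nu_1-\nu_2$ has exactly one zero $\rho_*$. This zero is simple, and $0<\rho_*<\rho_1$.

*Proof.* For $0<e<1$, let $I(e)=\int(v')^2$ over a positive arch of the solution of $v''+v-v^3=0$ with energy $e/4$. By the classical period formula, the length of the arch is
$$4I'(e)=\pi\,{}_2F_1(\tfrac14,\tfrac34;1;e).$$
Integrating the hypergeometric equation gives $16e(1-e)I''=3I$. By scaling,
$$\pi\sqrt\nu=4I'(e),\qquad r_1(\nu)=\sqrt\nu\,I(e),\qquad r_2(\nu)=4r_1(\nu/4).$$
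In particular $\nu_1$ and $\nu_2$ are smooth on $[0,\infty)$, with positive derivatives.

First, $\rho_1<\sqrt8\,I(1)=8/3$. Next, ${}_2F_1(\frac14,\frac34;1;e)\le(1-e)^{-1/4}$, so $\nu=2$ corresponds to some $e\ge3/4$. Since $I(e)\ge\pi e/4$, we get $\rho_2\ge3\sqrt2\,\pi/4>8/3$.

Let $w=II''/(I')^2$. Then $d\log r_1/d\log\nu=\frac12(1+1/w)$. The differential equation for $I$ gives
$$\sqrt{e(1-e)}\,\frac{w'}w=\frac{\sqrt3\,(1-w)}{2\sqrt w}-\frac{1-2e}{\sqrt{e(1-e)}}.$$
We have $w=3e/16+O(e^2)$, so $w'>0$ near $0$. At any zero of $w'$ the right side has positive derivative, so $w'$ has no first zero. Hence $w$ is strictly increasing.

It follows that $r_2(\nu)/r_1(\nu)$ has positive derivative on $(4,\infty)$. It tends to $0$ as $\nu\downarrow4$ and exceeds $1$ at $\nu=8$. ∎

### 5.1. A path of coefficients

Fix $\eta>0$ with $4\eta<\min(\rho_*,\rho_1-\rho_*,\rho_2-\rho_1)$. For small $\delta>0$ choose a smooth function $h$ such that:

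- $h=\delta$ on $[0,\rho_*+\eta]$;
- $0<h\le\min(\delta,8-\nu_1)$ on $[0,\rho_1)$;
- $h=8-\nu_1$ on $[\rho_0,\infty)$, for some $\rho_0<\rho_1$.

Fix a smooth $b:\mathbb R\to[-1,1]$ that equals $1$ outside $(-1,1)$ and has exactly two zeros, both simple. Put
$$\mu^\circ=\nu_1+h,\qquad \mu_{c,\ell}(\rho)=\nu_1(\rho)+h(\rho)\,b\Big(\frac{\rho-c}\ell\Big).$$
For very small $\ell_0>0$, we join $\mu_{2\ell_0,\ell_0}$ to $\mu_{\rho_1+2\ell_0,\ell_0}$ in four stages.

1. Follow $\mu_{2\ell,\ell}$ as $\ell$ increases from $\ell_0$ to $\eta$.
2. Follow $\mu_{c,\eta}$ as $c$ increases to $\rho_1-2\eta$.
3. Follow $\mu_{\rho_1-2\ell,\ell}$ as $\ell$ decreases to $\ell_0$.
4. The two functions $\mu_{\rho_1\pm2\ell_0,\ell_0}-\nu_1$ each have three simple zeros, with the same sign pattern. Align their zeros by an isotopy supported in $(\rho_1-4\ell_0,\rho_1+4\ell_0)$, and then interpolate linearly.

Along the whole path, $\mu-\nu_1$ has exactly three zeros, all simple, with sign pattern $+,-,+,-$. Also $0<\mu<9$, $\mu(0)=1+\delta$, and $\mu=8$ on $[\rho_1+4\eta,\infty)$.

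In stages 1–3 we have $|\mu-\nu_1|\le\delta$ on $[0,\rho_1]$, and $|\mu'-\nu_1'|\le\delta\|b'\|_\infty/\eta$ on $[\rho_*-\eta,\rho_*+\eta]$. In stage 4, $\mu$ changes only near $\rho_1$, where $\mu=8+O(\ell_0)$. Choose first $\delta$ and then $\ell_0$ small. By Lemma 4, $\mu-\nu_2$ then always has exactly two zeros, both simple: one near $\rho_*$, and $\rho_2$.

So every coefficient on the path gives exactly eleven equilibria, all hyperbolic. The three positive ones, $P_1,P_2,P_3$ in order of increasing $r$, have indices $0,1,0$. The equilibrium $\phi=\phi_{2,8}^+$ has index $1$.

### 5.2. One branch of $W^u(\phi)$

Let $U=\phi_{1,8}^+$. It is the maximal equilibrium of the local equation with $\nu=8$, so $U-\phi\in O_1^+$. Near $\phi$, all our equations coincide with this local equation. The local unstable manifold of $\phi$ is tangent to a positive eigenfunction, and $\phi(\pi-x)=-\phi(x)$. So we can fix a point $u_0$ on it, independent of the coefficient, with
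$$U-u_0\in O_1^+,\qquad u_0(x)+u_0(\pi-x)>0\quad(0<x<\pi).$$

For $\mu^\circ$ and for every coefficient on the path, the solution $u$ starting at $u_0$ converges to a positive equilibrium. Indeed, $w(t,x)=u(t,x)+u(t,\pi-x)$ solves a local linear equation and stays positive. This excludes a negative limit. If the limit were $0$ or lay in $O_2^\pm$, then $w\to0$ while the limiting operator has a positive eigenvalue. That contradicts (Z2).

For $\mu^\circ$ the only positive equilibrium is $U$, so the corresponding solution $u^\circ$ tends to $U$. Since $\mu^\circ\le8$, the function $U$ is a supersolution, and $U-u^\circ(t)\in O_1^+$ for all $t\ge0$.

**At the start of the path the limit is $P_3$.** Take $3\ell_0<\inf_tr(u^\circ(t))$. Then $u^\circ$ also solves the equation with coefficient $\mu_{2\ell_0,\ell_0}$. For this coefficient $U=P_3$.

**At the end of the path the limit is $P_1$.** For this coefficient $U=P_1$. We need the following observation about the local equation with $\nu=8$.

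> If $v(0)\le U$, $v(0)\neq U$, and $v(0)$ is close enough to $U$ in $H_0^1$, then $v(t)\to U$ and $\rho_0<r(v(t))<\rho_1$ for all $t\ge1$.

Since $U$ is asymptotically stable, $d=U-v$ stays small and tends to $0$. It is a positive solution of a linear equation with bounded potential. The Dirichlet heat kernel at time $\frac12$ is at most $C\sin x\sin x'$. So for $t\ge1$,
$$\|d_x(t)\|\le C_1\|d(t-\tfrac12)\|\le C_2\langle d(t-1),\sin\rangle\le C_3\langle d(t),\sin\rangle.$$
Also $f(U)\ge c\sin x$ for some $c>0$. Hence, for small $d$,
$$r(v)-\rho_1=-16\langle f(U),d\rangle+\|d_x\|^2<0.$$
This proves the observation.

For large times $u^\circ$ solves the local equation. So we can choose $t_0$ such that the observation applies to $u^\circ(t_0)$, with room to spare, and $\rho_0<r(u^\circ(t))<\rho_1$ for $t\ge t_0$.

As $\ell_0\to0$, the coefficient $\mu_{\rho_1+2\ell_0,\ell_0}$ tends uniformly to $\mu^\circ$. By Gronwall's inequality, its solution $u$ tends to $u^\circ$ in $C^1[0,\pi]$, uniformly for $t\in[t_0,t_0+1]$. So for small $\ell_0$ the observation applies to $u(t_0)$, and $\rho_0<r(u(t))<\rho_1$ on $[t_0,t_0+1]$. The coefficient equals $8$ on $(\rho_0,\rho_1)$. Therefore $u$ coincides with the local solution for all $t\ge t_0$, and $u(t)\to U=P_1$.

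**Conclusion.** The equilibria $P_1$ and $P_3$ are hyperbolic and stable. So the parameters on the path for which $u(t)\to P_1$, and those for which $u(t)\to P_3$, form disjoint nonempty open sets. By connectedness, $u(t)\to P_2$ for some coefficient $\mu$ on the path.

This orbit joins the index-one equilibria $\phi$ and $P_2$. Along it, the tangent line of $W^u(\phi)$ lies in the tangent hyperplane of $W^s(P_2)$, so the intersection is not transversal. Take $a=\lambda/\mu$. ∎
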